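# Laplacian growth and isomonodromic deformations on the Schottky double

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Laplacian growth without surface tension for domains of any connectivity whose Cauchy transform has a rational second derivative. The growth is shown to be an isomonodromic deformation of a second order Fuchsian equation on the Schottky double. The Whitham dynamics then closes to a finite system of ordinary differential equations, from which the interface can be recovered. The known algebraic and abelian solutions are those with trivial linear monodromy. Flows that start from polygons belong to the new class. Injection into a convex polygon leads to the Schlesinger equations, and injection at the centre of a regular polygon to Painlevé VI. For the equilateral triangle we find the waiting time of the corners in closed form.

## 1. Introduction

In some integrable problems the conserved quantities are periods of abelian integrals. In others, such as the Painlevé equations, they are non-commuting monodromy matrices. The finite-dimensional reductions of Laplacian growth have so far been of the first kind. In this paper we show that they are degenerate members of a family of the second kind.

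Laplacian growth, or the Hele-Shaw problem, describes a viscous fluid (oil) in contact with an inviscid one (water) in a thin cell. With surface tension neglected it is called the idealized Laplacian growth (ILG). Krichever, Mineev-Weinstein, Wiegmann and Zabrodin [1] proved that the Schottky double of the oil domain then moves according to the universal Whitham hierarchy.

For a general domain this does not give a closed finite system. The velocity in the moduli space is an integral over the whole interface, which is itself unknown. Finite systems are obtained for *algebraic* domains, whose Cauchy transform $h$ is rational, and for *abelian* domains, for which $\partial_zh$ is rational [1–6]. In both cases $dz$ is a meromorphic differential on the double. Even the flow produced by injecting oil into a square lies outside these classes.

We treat the domains for which $\partial_z^2h$ is rational and call them *Fuchsian*. Now $dz$ is multivalued, and the pair $(dz,d\bar z)$ has monodromy in $SL_2(\mathbb C)$. The main result (Sec. 4) is that their growth is equivalent to a closed finite system of isomonodromy type. It holds for any number of droplets and sinks. We also show that the sequence $h$, $\partial_zh$, $\partial_z^2h$ ends here: the further domains obtained from higher derivatives satisfy no linear differential equation on the double (Sec. 2.3). Section 5 applies the method to polygons and to a pair of droplets.

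The closest earlier work is that of Abanov, Mineev-Weinstein and Zabrodin [7]. They studied simply-connected solutions whose Schwarz function has branch cuts. For linear jumps across the cuts they found that the conformal map obeys a linear integral equation. Fuchsian equations entered steady free boundary problems through the method of Polubarinova-Kochina [8], and hypergeometric functions describe self-similar flows in wedges [9, 10]. Painlevé equations have appeared in the dispersive regularization of cusps [11]. Here they describe the unregularized flow exactly. To our knowledge, the closed system, its isomonodromic meaning and the exact waiting time are new.

## 2. Conserved monodromy of the ILG

### 2.1 The moving boundary problem

We recall the setting of [1], allowing bounded oil domains as well. The oil domain $D$ has $g+1$ smooth boundary contours and is either bounded or contains $\infty$. The components of its complement are $D_0,\dots,D_g$.

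The pressure $p$ is harmonic in $D$ except at the sinks $a_j$, where $p=Q_j\log|z-a_j|^2+O(1)$. At a sink at infinity $z-a_j$ is replaced by $1/z$. On each contour $p$ is constant. These constants may be prescribed, or adjusted to give prescribed fluxes; the choice plays no role below. The normal velocity of the interface is $V_n=-\frac14\partial_np$. A solution is called smooth if its contours form a smooth family in time.

Let $\Sigma$ be the Schottky double. Its upper sheet is $D$, and an antiholomorphic involution $\iota$ exchanges the two sheets. The differential $dW=\partial_zp\,dz$ extends to $\Sigma$, with simple poles at the sinks and their mirror points. It is determined by $\Sigma$, these points and the pumping conditions.

Throughout, $\zeta$ is a local holomorphic coordinate on $\Sigma$ that depends smoothly on time. A prime means $\partial_\zeta$, and a dot means $\partial_t$ at fixed $\zeta$. With $w=\bar z$, the law of motion becomes
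$$\dot z\,w'-\dot w\,z'=W'\qquad\text{on }\partial D. \tag{1}$$

The Cauchy transform $h(z)=\frac1\pi\int_D(z-u)^{-1}d^2u$ is defined with a circular cut-off if $D$ is unbounded. It equals an analytic function $h_\alpha$ in $D_\alpha$. In $D$ it equals $\bar z+h^-$ with $h^-$ analytic. By continuity,
$$\bar z=h_\alpha(z)-h^-(z)\qquad\text{on }\partial D_\alpha. \tag{2}$$
Richardson's theorem [2], in the form given in [1], states that
$$h_\alpha(z,t)=h_\alpha(z,0)+t\sum_j\frac{Q_j}{a_j-z}. \tag{3}$$

### 2.2 Fuchsian domains

We call $D$ *Fuchsian* if the functions $\partial_z^2h_\alpha$ are restrictions of one rational function with no poles on $\partial D$. By (3), the ILG preserves this class.

**Polygons.** For a polygon $P$, possibly with holes, the Motzkin–Schoenberg–Davis formula [12] reads
$$\frac1\pi\int_P\varphi_{zz}\,d^2z=\sum_jc_j\varphi(b_j). \tag{4}$$
Here $\varphi$ is analytic, the $b_j$ are the vertices, and $2\pi ic_j$ is the jump of $d\bar z/dz$ at $b_j$. Hence $\partial_z^2h=\sum_jc_j/(z-b_j)$ outside $P$. Any smooth domain grown from $P$ by injection is therefore Fuchsian once it covers the vertices. It is never abelian.

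**The monodromy.** For a Fuchsian domain, (2) shows that $S_\alpha=h_\alpha-h^-$ is the Schwarz function of the $\alpha$-th contour. It continues along every path in $D$ that avoids finitely many singular points. All branches of all the $S_\alpha$ have the same second derivative $S_{zz}$, so they differ by linear functions $cz+d$.

By the reflection principle, the pair $Y=(z,w)$ extends holomorphically to both sides of a contour. It equals $(z,S_\alpha(z))$ on the upper side and $(\overline{S_\alpha(\bar w)},w)$ on the lower side. Thus $Y$ continues over all of $\Sigma$ except the singular points and their mirror images. Its monodromy consists of compositions of the shears
$$(z,w)\mapsto(z,\;w+cz+d),\qquad (z,w)\mapsto(z+\bar cw+\bar d,\;w). \tag{5}$$

Both $h^-$ and the increment in (3) are single-valued and independent of $\alpha$. Therefore *the monodromy does not depend on time*. The domain is abelian exactly when all $c$ vanish, and algebraic exactly when all $c$ and $d$ vanish.

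### 2.3 Higher derivatives

*Suppose that for some $k$ the functions $\partial_z^kh_\alpha$ are restrictions of one rational function with no poles on $\partial D$. If $z$ satisfies a linear differential equation of any order with coefficients meromorphic on $\Sigma$, then $D$ is Fuchsian.*

The branches of $S$ now differ by polynomials. If all of these have degree at most one, then $\partial_z^2h_\alpha$ is single-valued and independent of $\alpha$, hence rational.

Otherwise there is a path in $D$ along which some $S_\alpha$ continues to $S_\beta+\chi(z)$, with $\deg\chi=e\ge2$. Follow this path and return along its mirror image. After $m$ turns around the resulting loop, $Y$ becomes $(z_m,w_m)$, where
$$z_{m+1}=z_m-\bar\chi(w_m),\qquad w_{m+1}=w_m+\chi(z_{m+1}). \tag{6}$$
Here $\bar\chi$ has the conjugate coefficients. The $z_m$ are polynomials in $(z,w)$ of strictly increasing degree. A linear differential equation forces a linear relation among them on $\Sigma$. So $Y$ takes values in an irreducible algebraic curve, which is invariant under the map (6).

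This is a map of Hénon type, and the following standard argument shows that it has no invariant curve. The map would permute the points at infinity of the normalized curve. The pole orders of $z_m$ and $w_m$, $m\in\mathbb Z$, at these points would then have a maximum $N>0$. But by (6), a pole of order $N$ in one of these functions produces a pole of order at least $eN$ in a neighbouring one. This contradiction proves the statement.

## 3. Differential invariants on the Schottky double

Let $D$ be Fuchsian and let $s=w'/z'$ be the slope. The expressions
$$q=z'w''-w'z''=z'^2s',\qquad U=\frac12\left(\frac{s'''}{s'}-\frac32\frac{s''^2}{s'^2}\right) \tag{7}$$
are invariant under (5), and so are single-valued. The first is a cubic differential and the second is a projective connection. Under the involution, $\overline{\iota^*q}=-q$ and $\overline{\iota^*U}=U$.

On the upper sheet $q=S_{zz}z'^3$ and $s'=S_{zz}z'$. Hence $q$ is meromorphic on $\Sigma$, and $U$ is meromorphic with at most double poles. Along the interface $q$ is $-2i$ times the curvature times the cube of the arc element. In particular $q\not\equiv0$, and its zeros are the real and complex inflection points of the interface.

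**The Fuchsian equation.** The functions $(s')^{-1/2}$ and $s(s')^{-1/2}$ are annihilated by $\partial^2+U$. Since $z'=\sqrt{q/s'}$ and $w'=sz'$, the differentials $dz$ and $dw$ form a basis of solutions of
$$L\psi=0,\qquad L=q^{1/2}(\partial^2+U)\,q^{-1/2}=\partial^2-\frac{q'}{q}\,\partial+b. \tag{8}$$
The operator $L$ is Fuchsian and maps differentials to cubic differentials. Direct differentiation gives the Lagrange identity
$$\left(\frac{\psi W''-\psi'W'}{q}\right)'=\frac{\psi\,LW'-W'L\psi}{q}. \tag{9}$$

**Marked points.** We mark the poles of $q$ and impose one non-degeneracy condition:

(N) $q$ has a pole of order at least three at every sink, and also at $\infty$ if $D$ is unbounded.

At a sink, the coefficient of the triple pole is linear in $t$ with nonzero slope. Each sink therefore excludes at most one instant. If $D$ is unbounded and has no sink at infinity, the condition at infinity is a generic condition on the initial domain. While (N) holds, the pole orders of $q$ are constant.

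**States.** A *state* is a triple $(\Sigma,q,U)$, where $\Sigma$ is a Schottky double and:

- $q$ and $U$ are meromorphic and have the symmetry stated above;
- $U$ has at most double poles;
- all solutions of (8) are holomorphic away from the poles of $q$.

Every Fuchsian domain satisfying (N) defines a state. For a fixed genus and fixed pole orders of $q$, states depend on finitely many parameters.

## 4. Equivalence of the ILG and isomonodromic dynamics

### 4.1 The closed system

Consider a smooth family of states with constant pole orders of $q$. A vector field $\nabla=\partial_t-\xi\,\partial_\zeta$ on the family is called *admissible* if it is invariant under $\iota$, is tangent to the trajectories of the marked points, and has $\xi$ meromorphic with poles only at the zeros of $q$. Our main result is the following.

*Let $D(0)$ be a Fuchsian domain of any connectivity that satisfies* (N).

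**(i)** *For every smooth ILG solution, as long as* (N) *holds, there is an admissible field such that*
$$\dot U=\xi U'+2\xi'U+\tfrac12\xi''', \tag{10}$$
$$\dot q=\xi q'+3\xi'q+2LW'. \tag{11}$$
*These are the compatibility conditions of the linear system*
$$LY'=0,\qquad \dot Y=\xi Y'+\frac{W''Y'-W'Y''}{q}. \tag{12}$$

**(ii)** *The system* (10), (11) *is closed. At a zero $\lambda$ of $q$, the principal part of $\xi$ is that of $-X_\psi$, where*
$$X_\psi=\frac{\psi W''-\psi'W'}{q\,\psi} \tag{13}$$
*and $\psi$ is any local solution of* (8) *with $\psi(\lambda)\ne0$. These principal parts determine the velocity of the state.*

**(iii)** *Conversely, suppose a family of states starts at the state of $D(0)$ and satisfies* (10), (11) *with an admissible field. Then for small $|t|$ it comes from a smooth ILG solution starting at $D(0)$.*

Equation (10) is the classical isomonodromy condition of R. Fuchs. It allows any motion of the marked surface. The second equation selects the motion produced by the pumps.

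### 4.2 The Darcy law as a gluing condition

The Wronskian of two differentials is a cubic differential, so (13) is a vector field. From (7),
$$X_{z'}-X_{w'}=\frac{W'}{q}\left(\frac{w''}{w'}-\frac{z''}{z'}\right)=\frac{W'}{z'w'}. \tag{14}$$
This is the key identity. The right side is a boundary quantity, and splitting it between the two sheets normally requires a singular integral. Here the splitting is local, because $X_{z'}$ is meromorphic on the upper sheet and $X_{w'}$ on the lower one.

Dividing (1) by $z'w'$ and using (14), we obtain
$$\frac{\dot z}{z'}-X_{z'}=\frac{\dot w}{w'}-X_{w'}\qquad\text{on }\partial D. \tag{15}$$
Define $\xi$ by the left side on the upper sheet and by the right side on the lower sheet. By (15), the two definitions glue to a meromorphic field, which is invariant under $\iota$.

On the upper sheet $\nabla=\partial_t|_z+X_{z'}\partial_\zeta$. The first term is holomorphic, also at infinity, where $1/z$ is a coordinate. It is tangent to the trajectories of the marked points, since by (3) they are fixed in the $z$-plane.

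The second term has poles only at the zeros of $q$, and it vanishes at the marked points. Indeed, $W''-W'z''/z'$ has at most a double pole at a sink or at infinity, where (N) applies, and it is regular at the other marked points. Thus $\nabla$ is admissible.

Equation (15) is the second equation of (12). Differentiating it and using (9), we get
$$\dot\psi=(\xi\psi)'+\psi\,\frac{LW'}{q}\qquad\text{for }\psi=z'\text{ and }\psi=w'. \tag{16}$$
For the ratio of these two solutions this gives $\dot s=\xi s'$. The transformation rule of the Schwarzian derivative now yields (10). Differentiating $q=z'^2s'$ in time yields (11). This proves (i).

For (ii), the principal part of $\xi$ at $\lambda$ is by definition that of $-X_{z'}$ or $-X_{w'}$. The Wronskian of two solutions of (8) is a constant multiple of $q$. If neither solution vanishes at $\lambda$, then
$$X_{\psi_1}-X_{\psi_2}=\mathrm{const}\cdot\frac{W'}{\psi_1\psi_2}$$
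is regular there. So the principal part depends only on the state and the pumping conditions.

Away from the zeros of $q$, the field $\nabla$ is a holomorphic lift of $\partial_t$ that preserves the marked points. The principal parts of $\xi$ therefore represent the Kodaira–Spencer class, that is, the velocity of the marked surface in its moduli space. They also fix $\nabla$ up to an infinitesimal automorphism of the marked surface. Equations (10), (11) then give $\dot U$ and $\dot q$, which proves (ii).

At a simple zero $\lambda_k$, equation (8) gives $\psi'/\psi=\mu_k$, where $\mu_k=\operatorname{res}_{\lambda_k}b$. Hence
$$\rho_k:=\operatorname{res}_{\lambda_k}\xi=\frac{\mu_kW'(\lambda_k)-W''(\lambda_k)}{q'(\lambda_k)}. \tag{17}$$
In genus zero with simple zeros, $\xi=\sum_k\rho_k/(\zeta-\lambda_k)$ up to a Möbius vector field. The marked points move by $\dot\zeta_j=-\xi(\zeta_j)$, and (10), (11) become ordinary differential equations with rational right sides.

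### 4.3 Reconstruction of the interface

We now prove (iii). On each surface of the family, $dW$ is the differential defined by the given pumping conditions, with poles at the marked points that were sinks at $t=0$.

Remove small discs around the initial zeros of $q$. On the rest of the surface, transport the initial slope $s$ by the flow of $\nabla$ for a short time. By (10), the Schwarzian derivative of $s$ remains equal to $2U$. Hence $\psi=\sqrt{q/s'}$ and $s\psi$ solve (8), and by (11) both satisfy (16).

By (9), equation (16) is the integrability condition for the second equation of (12) with $Y'=(\psi,s\psi)$. Thus (12) has a solution $Y=(z,w)$ with the given initial value. It is unique, because (12) implies a linear ordinary differential equation in $t$ for $(Y,Y',Y'')$. Uniqueness and symmetry give $w=\overline{z\circ\iota}$ for the branches that had this property at $t=0$.

On the upper sheet $ds$ is the transport of the initial $ds$. It is therefore single-valued and has unchanged orders at the marked points. The same then holds for $z'=\sqrt{q/s'}$. Inside the removed discs $z'$ is holomorphic, since it solves (8), and for small $t$ it has no zeros there.

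By (12), $\dot z$ is single-valued on the upper sheet, and so is $z$. For small $t$ the map $z$ is close to the initial conformal embedding, so it embeds the closed upper sheet in the Riemann sphere. At the finite marked points $\nabla z=z'X_{z'}=0$, so the sinks do not move. Finally, taking the determinant of the second equation of (12) with $Y'$ gives (1). This proves (iii).

### 4.4 Closure of the Whitham equations

The exchange relations and Whitham equations of [1] rest on Hadamard's formula. Let $\omega_\alpha$ be the harmonic measures, $\Omega_{\alpha\beta}$ the period matrix and $G$ the Green function, all normalized as in [1]. Then $\dot\Omega_{\alpha\beta}$, $\dot\omega_\alpha(a)$ and $\dot G(a,a^*)$ are given by
$$I=\frac1{2\pi}\oint_{\partial D}\partial_nu_1\,\partial_nu_2\,V_n\,|dz|.$$
Here $u_1,u_2$ are the corresponding harmonic measures or Green functions, and the normal points into the oil. We take $a$ and $a^*$ to be distinct marked points.

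The quadratic differential $\phi=(\partial_zu_1\,dz)(\partial_zu_2\,dz)$ extends to $\Sigma$, with at most simple poles at the marked points. On the positively oriented boundary $\partial_nu\,|dz|=2i\,\partial_zu\,dz$, and the same holds for $p$. So (14) gives
$$I=\frac i\pi\oint\frac{\phi\,W'}{z'w'}\,d\zeta=\frac i\pi\oint\phi\,(X_{z'}-X_{w'})\,d\zeta.$$
Shift the contour off any real zeros of $q$. Then contract it on the upper sheet for the first term and on the lower sheet for the second. The marked points do not contribute, because the fields $X$ vanish there. The result is
$$I=2\sum_{q(\lambda)=0}\operatorname{res}_\lambda\,(\xi\phi\,d\zeta). \tag{18}$$
For simple zeros this is $2\sum_k\rho_k\phi(\lambda_k)$. The non-local integrals of [1] have become finite sums over the inflection points. Formula (18) takes the place of Krichever's residue formula for algebraic orbits [13], which requires single-valued $dz$ and $dw$.

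## 5. Special classes of solutions

### 5.1 Convex polygons and the Schlesinger equations

Let $P$ be a convex polygon with vertices $b_1,\dots,b_n$. Inject oil at an interior point $0$ with $Q=-1$. We use Sakai's weak solution [14]. It is the bounded domain $D(t)\supset P$ characterized, up to null sets, by
$$\frac1\pi\int_{D(t)}\varphi\,d^2z\ \ge\ \frac1\pi\int_P\varphi\,d^2z+t\varphi(0) \tag{19}$$
for all integrable subharmonic $\varphi$. It exists for all $t>0$ and increases with $P$ and $t$. For analytic $\varphi$, (19) is an equality.

We have $\kappa P\subset P$ for $\kappa=e^{-\tau(1+i\beta)}$ with $\tau\ge0$ and $|\beta|$ small. Monotonicity gives $\kappa D(t)\subset D(t)$, so $D(t)$ is a starlike Lipschitz domain. Let $z=f(\zeta,t)$ map the unit disc onto it, with $f(0)=0$ and $f'(0)>0$. Put $w=\overline{f(1/\bar\zeta,t)}$.

**The Fuchsian equation in the presence of corners.** *For every $t>0$ the derivative $f'$ satisfies a second order Fuchsian equation.*

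By (19), the Cauchy transform outside $D(t)$ is that of $P$ plus $t/z$. Sections 2.2 and 3 therefore apply, except at the preimage of a vertex $b_j$ that is still on the boundary. Around such a point the monodromy of $Y$ is a product of two shears (5).

Near $b_j$ the function $S$ is $c_j(z-b_j)\log(z-b_j)$ plus a bounded function, so every branch of $Y$ is bounded. By the Cauchy estimates, the single-valued functions $q$ and $qb=z''w'''-w''z'''$ have at most poles. Thus (8) has rational coefficients and solutions of at most power growth, which makes it Fuchsian.

**The Schlesinger system.** Suppose now that all vertices are covered. Then $f$ is analytic across the circle, and $f'\ne0$ there because the domain is Lipschitz. A starlike domain with analytic boundary evolves smoothly under injection for all later times [15]. Put $\zeta_0=0$, $\zeta_j=f^{-1}(b_j)$ and $\zeta_{n+j}=1/\bar\zeta_j$, and consider the Jacobian matrix
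$$\Psi=\begin{pmatrix}\zeta z'&\dot z\\ \zeta w'&\dot w\end{pmatrix}.$$

*For all these times $\Psi^{-1}\Psi'=\sum_{j=0}^{2n}A_j/(\zeta-\zeta_j)$, where $A_0$ has eigenvalues $\pm1$ and the other $A_j$ are nonzero and nilpotent. For some matrix $B(t)$,*
$$\dot A_j=[A_j,B]+\sum_{k\ne j}\frac{\dot\zeta_j-\dot\zeta_k}{\zeta_j-\zeta_k}\,[A_j,A_k], \tag{20}$$
*and the poles move according to*
$$A_j\begin{pmatrix}\dot\zeta_j\\ \zeta_j\end{pmatrix}=0,\qquad j=1,\dots,2n. \tag{21}$$

A simultaneous conjugation removes $B$ and turns (20) into the Schlesinger equations.

For the proof, note that $dW=-d\zeta/\zeta$, so (1) says that $\det\Psi=1$. The monodromy multiplies $\Psi$ on the left by constant matrices. Hence $\Psi^{-1}\Psi'$ and $\Psi^{-1}\dot\Psi$ are single-valued. Near $\zeta_j$, $1\le j\le n$, and near $0$ we have, respectively,
$$\Psi=\begin{pmatrix}1&0\\ c_j\log(\zeta-\zeta_j)&1\end{pmatrix}\hat\Psi_j,\qquad \Psi=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix}\hat\Psi_0,$$
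with $\hat\Psi_j$ holomorphic and of determinant one. Symmetric formulas hold at the mirror points. This gives the stated form of $\Psi^{-1}\Psi'$, and also
$$\Psi^{-1}\dot\Psi=B-\sum_j\frac{\dot\zeta_jA_j}{\zeta-\zeta_j}.$$
Equations (20) are the residues of the compatibility condition.

The kernel of $A_j$ is the kernel of the row $(\zeta z',\dot z)$ at $\zeta_j$. Differentiating $f(\zeta_j(t),t)=b_j$ gives (21), and the mirror points follow by symmetry.

### 5.2 Regular polygons and Painlevé VI

Let $b_j=R\omega^j$ with $\omega=e^{2\pi i/n}$ and $n\ge3$. Put $\theta=2/n$, and consider any time at which the vertices are covered. An obtuse corner is covered at once [16, 17], so for $n\ge5$ this means every $t>0$.

By symmetry $\Psi(\omega\zeta)=\operatorname{diag}(\omega,\bar\omega)\Psi(\zeta)$, so the linear system descends to the variable $y=\zeta^n$. There it has four poles $0,x,1/x,\infty$, where $x=(f^{-1}(R))^n\in(0,1)$. A Schlesinger system with four poles is the Painlevé VI equation [18]. In our case the independent variable is the cross-ratio $x^2$, and the exponent differences are $(\theta,0,0,\theta)$.

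The solution can be written down. Define the infinite matrix
$$H_{kl}=\frac{\sin\pi\theta}{\pi}\,\frac{x^{k+l+\theta}}{k+l+\theta},\qquad k,l\ge0,$$
and let $u=(1-H)^{-1}e_0$, where $e_0=(1,0,0,\dots)$. *Then*
$$f(\zeta)=R\,\frac{\Phi(\zeta)}{\Phi(x^{1/n})},\qquad t=\frac{R^2u_0}{\Phi(x^{1/n})^2},\qquad \Phi(\zeta)=\sum_{k\ge0}\frac{u_k\,\zeta^{nk+1}}{nk+1}. \tag{22}$$

To derive this, note that $c_j=\omega^{-2j}\sin(\pi\theta)/\pi$. Taylor's formula at the origin turns (4) into
$$\frac1\pi\int_P\varphi\,d^2z=\frac{\sin\pi\theta}{\pi}\sum_j\int_0^R(R-r)\,\varphi(r\omega^j)\,dr.$$
Write $f'=\sum_kv_k\zeta^{nk}$, where the $v_k$ are real by symmetry. Insert $\varphi=\zeta^{nk}\,d\zeta/dz$ into (19). The left side is $v_k/(nk+1)$. On the right side, integrate by parts and use $f(x^{1/n})=R$. This gives
$$v=\frac t{v_0}\,e_0+Hv, \tag{23}$$
which is an interior analogue of the linear equation of [7].

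At $x=1$ the positive vector with entries $(\theta)_k/k!$ is fixed by $H$, by the beta integral. Schur's test then gives $\|H\|\le x^\theta<1$ in $\ell^2$. Also $v\in\ell^2$, since $f$ is analytic across the circle. Hence $v=(t/v_0)u$. The zeroth component gives $v_0^2=tu_0$, and $f(x^{1/n})=R$ gives (22).

### 5.3 The waiting time of the triangle

King, Lacey and Vázquez [16] found that an acute corner stays fixed for a finite time, after which its angle can jump to the supplementary one. For the equilateral triangle this whole stage is explicit.

*The corners stay fixed, with angle $\pi/3$, until*
$$t_*=\frac{27}{2}\,\frac{\Gamma(2/3)^4}{\Gamma(1/3)^5}\,R^2. \tag{24}$$
*At $t=t_*$ their angle is $2\pi/3$. For $t>t_*$ they are covered and* (22) *applies.*

The injected area $\pi t_*$ is about $0.80$ of the area of the triangle.

Put $y=\zeta^3$. The Schwarz–Christoffel map $F$ onto the triangle has $F'=C(1-y)^{-2/3}$, with $C=3R\,\Gamma(2/3)/\Gamma(1/3)^2$. Let
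$$\Pi(y)=1+2\sum_{k\ge1}\frac{(-2/3)_k}{(5/3)_k}\,y^k,\qquad M=\frac{\Gamma(1/3)}{\Gamma(2/3)^2}.$$
The recursion for the coefficients and the Fourier series of $|1-y|^{4/3}$ give
$$\tfrac32\,y\Pi_y+\frac{1+y}{1-y}\,\Pi=1,\qquad \operatorname{Re}\Pi=\frac{|1-y|^{4/3}}{M}\quad\text{on }|y|=1. \tag{25}$$
The coefficients with $k\ge1$ are negative and of order $k^{-7/3}$. So (25) implies $\Pi(1)=0$ and $\Pi_y(1)=-2$, and hence $|y\Pi_y|<2$ in the disc.

We claim that the solution is
$$f=F+\varepsilon\,\zeta F'\,\Pi,\qquad t=\frac{2C^2}{M}\,\varepsilon(1+\varepsilon),\qquad 0\le\varepsilon\le\tfrac12. \tag{26}$$
By (25),
$$\frac{f'}{F'}=1+\varepsilon+\tfrac32\,\varepsilon\,y\Pi_y=1+2\varepsilon-\varepsilon\,\frac{1+y}{1-y}\,\Pi. \tag{27}$$
The first expression has positive real part in the disc for $\varepsilon\le\frac12$. Since the triangle is convex, $f$ is univalent.

On the circle $(1+y)/(1-y)$ is imaginary, so the second expression gives
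$$\operatorname{Re}\bigl(\partial_\varepsilon f\;\overline{\zeta f'}\bigr)=(1+2\varepsilon)\,|F'|^2\operatorname{Re}\Pi=(1+2\varepsilon)\,\frac{C^2}{M}.$$
With $t$ as in (26), this is $2\operatorname{Re}(\dot f\,\overline{\zeta f'})=1$, which is (1). The boundary therefore moves outwards and sweeps out the area element $\frac12\,dt\,d\arg\zeta$. The sub-mean value property now gives (19), so (26) is the weak solution.

Since $\Pi=O(1-y)$, we have $f(1)=R$ throughout. For $\varepsilon<\frac12$ the ratio (27) tends to $1-2\varepsilon>0$ at $y=1$, so the angle remains $\pi/3$. For $\varepsilon=\frac12$ the ratio behaves like a positive multiple of $(1-y)^{1/3}$, so the angle is $2\pi/3$. This corner is obtuse and is covered immediately afterwards [16, 17]. Setting $\varepsilon=\frac12$ in (26) gives (24).

### 5.4 Two droplets

The monodromy can also be carried by a handle of $\Sigma$. Take two droplets, a sink at infinity, and $h_\alpha=\kappa_\alpha z+\nu_\alpha$ with $|\kappa_\alpha|<1$. The case $\kappa_0=\kappa_1$ is abelian, and these shapes are known in elasticity [19]. Let $c=\kappa_1-\kappa_0\ne0$.

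Parametrize $D$ by an annulus $r_0<|\zeta|<r_1$, with
$$z=\frac{r}{1-\zeta}+\sum_{k\in\mathbb Z}z_k\zeta^k.$$
By (2), the functions $\bar z-h_\alpha$ on the two circles have the same Laurent coefficients. For $k\ge1$ this means
$$(r_0^{-2k}-r_1^{-2k})\,\bar z_{-k}+c\,z_k=\kappa_0r-r_1^{-2k}\,\bar r,$$
$$(r_1^{2k}-r_0^{2k})\,z_k-\bar c\,\bar z_{-k}=r_0^{2k}\,r-\bar\kappa_1\bar r.$$
The determinant of this system is positive, so all $z_k$ with $k\ne0$ are determined. The constant terms and the condition $h^-(\infty)=0$ give $\nu_0$ and $\nu_1$.

For small $r_0$ and large $r_1$, the two circles are mapped to disjoint, nearly elliptical contours. The argument principle then shows that $z$ is univalent, so such domains exist.

By (3), the growth stays in this family, which has the six real parameters $r_0,r_1,r,z_0$, and it conserves $\nu_0$ and $\nu_1$. By (6), the linear monodromy along the handle has trace $2-|c|^2\in(-2,2)$. Hence $dz$ is a sum of two differentials on the torus with multipliers $\mu^{\pm1}$, where $\mu+\mu^{-1}=2-|c|^2$.

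## 6. Conclusion

For Fuchsian domains the conserved data of Laplacian growth form a monodromy representation, and the Whitham flow of [1] is the motion of the base curve in an isomonodromic deformation. The finite system (10), (11) carries the full dynamics in any genus. It includes the algebraic and abelian solutions and adds the flows generated by polygons. Among domains for which some derivative of the Cauchy transform is rational, no others admit a linear equation on the double.

The equivalence has been proven for smooth interfaces. While corners persist, we have established the Fuchsian equation for all convex polygons, but the complete evolution only for the equilateral triangle with a central source. Extending (10), (11) to marked points that lie on the interface remains open.

## References

1. I. Krichever, M. Mineev-Weinstein, P. Wiegmann, A. Zabrodin, Laplacian growth and Whitham equations of soliton theory, Physica D 198 (2004) 1–28.
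2. S. Richardson, Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel, J. Fluid Mech. 56 (1972) 609.
3. A. Varchenko, P. Etingof, *Why the Boundary of a Round Drop Becomes a Curve of Order Four*, AMS, 1992.
4. B. Gustafsson, Quadrature identities and the Schottky double, Acta Appl. Math. 1 (1983) 209.
5. D. Crowdy, J. Marshall, Constructing multiply connected quadrature domains, SIAM J. Appl. Math. 64 (2004) 1334.
6. A. Zabrodin, Whitham hierarchy in growth problems, arXiv:math-ph/0404005.
7. Ar. Abanov, M. Mineev-Weinstein, A. Zabrodin, Multi-cut solutions of Laplacian growth, Physica D 238 (2009) 1787.
8. P. Ya. Polubarinova-Kochina, *Theory of Ground Water Movement*, Princeton, 1962.
9. S. Howison, J. King, Explicit solutions to six free-boundary problems in fluid flow and diffusion, IMA J. Appl. Math. 42 (1989) 155.
10. M. Ben Amar, Exact self-similar shapes in viscous fingering, Phys. Rev. A 43 (1991) 5724.
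11. S.-Y. Lee, R. Teodorescu, P. Wiegmann, Shocks and finite-time singularities in Hele-Shaw flow, arXiv:0811.0635.
12. P. J. Davis, *The Schwarz Function and its Applications*, MAA, 1974.
13. I. Krichever, The τ-function of the universal Whitham hierarchy, matrix models and topological field theories, Comm. Pure Appl. Math. 47 (1994) 437.
14. M. Sakai, *Quadrature Domains*, Lecture Notes in Math. 934, Springer, 1982.
15. B. Gustafsson, D. Prokhorov, A. Vasil'ev, Infinite lifetime for the starlike dynamics in Hele-Shaw cells, Proc. Amer. Math. Soc. 132 (2004) 2661.
16. J. King, A. Lacey, J. L. Vázquez, Persistence of corners in free boundaries in Hele-Shaw flow, European J. Appl. Math. 6 (1995) 455.
17. M. Sakai, *Small Modifications of Quadrature Domains*, Mem. Amer. Math. Soc. 206 (2010).
18. M. Jimbo, T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, Physica D 2 (1981) 407.
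19. H. Kang, E. Kim, G. Milton, Inclusion pairs satisfying Eshelby's uniformity property, SIAM J. Appl. Math. 69 (2008) 577.
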